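\documentclass[]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\BEff}{\overline{\operatorname{Eff}}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title[A short proof of the Chen--Coskun theorem]{A short proof of the Chen--Coskun theorem on extremal divisors of $\BM_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof that, for $n\geq 3$, the Chen--Coskun divisors on $\BM_{1,n}$ are rigid and span infinitely many extremal rays of the pseudo-effective cone. One rational function takes the place of the divisor class calculation and the moving curves.
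\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\BM_{g,n}$ for the Deligne--Mumford space of stable $n$-pointed curves of genus $g$, and $\BEff(\BM_{g,n})$ for its pseudo-effective cone of divisors. A basic question is when this cone is polyhedral. Chen and Coskun \cite{ChenCoskun} gave the first negative answer, by finding infinitely many extremal rays for $g=1$ and $n\geq 3$. Using strata of differentials, Mullane \cite{MullaneEffective} did the same for $g\geq 2$ and $n\geq g+1$. In genus zero, the cone was shown not to be polyhedral by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} for $n\geq 10$ and by Mullane \cite{MullaneIsoresidual} for $n\geq 8$. The genus one divisors also lead to extremal cycles of higher codimension \cite{ChenCoskunHigher, MullaneHigher}; see Choi \cite{Choi} for recent work in that direction.

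In this paper we return to genus one. Call $\ba=(a_1,\ldots,a_n)\in\bbZ^n$ a \emph{primitive signature} if $\sum a_i=0$ and $\gcd(a_1,\ldots,a_n)=1$. Set
$$ D_{\ba}^{\circ}=\Big\{(E;p_1,\ldots,p_n)\in\MM_{1,n} \ :\ \sum_{i=1}^n a_ip_i\sim 0\Big\}, $$
and let $D_{\ba}$ be its closure in $\BM_{1,n}$. If the only non-zero entries of $\ba$ are $a_i=1$ and $a_k=-1$, the condition reads $p_i=p_k$. We call such a signature \emph{degenerate} and, as in \cite[Section 4.1]{ChenCoskun}, take $D_{\ba}$ to be the boundary divisor where $p_i$ and $p_k$ collide.

We will prove \cite[Theorem 1.1]{ChenCoskun} in the following form.

\begin{theorem}[Chen--Coskun]
\label{thm:main}
Let $n\geq 3$. For every primitive signature $\ba$, the locus $D_{\ba}$ is a rigid prime divisor spanning an extremal ray of $\BEff(\BM_{1,n})$. Two primitive signatures give the same ray only if they agree up to sign. In particular, the cone has infinitely many extremal rays, so it is not finite polyhedral, and $\BM_{1,n}$ is not a Mori dream space.
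\end{theorem}

Our strategy is to treat $\BM_{1,n}$ as if it were a surface. Intersecting on a general fiber of the $j$-invariant defines a pairing $\langle\ ,\ \rangle$ on divisors that is non-negative on distinct prime divisors. The Weierstrass function evaluated at $\sum a_ip_i$, suitably normalized, is a rational function on $\BM_{1,n}$. Pairing its divisor with $D_{\ba}$ gives $\langle D_{\ba},D_{\ba}\rangle<0$. Orthogonal projection away from $D_{\ba}$ then preserves effective divisors. This one fact yields extremality, rigidity and the distinctness of the rays.

The only earlier proofs known to us are those in \cite{ChenCoskun}. There, irreducibility comes from the Euclidean algorithm and the monodromy of torsion points. The rays are told apart by the class of $D_{\ba}$, which was first found by Hain and is derived from the Grothendieck--Riemann--Roch formula. Extremality comes from a moving curve in $D_{\ba}$ and an asymptotic estimate of base loci. For $n=3$ the curve is explicit and is studied with admissible covers; a second argument for this case uses birational automorphisms. In general the curve is a component of a degenerate complete intersection, and one needs irreducibility and connectedness statements for the curves involved. The proof below requires none of these steps. It calculates no class, multiplicity or intersection number, and it is the same for all $n\geq 3$.

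The geometric reason for the negativity is due to Chen and Coskun \cite[Section 4.2]{ChenCoskun}: the condition $\sum a_ip_i\sim 0$ also holds on the boundary divisor where all the points collide, and that divisor meets $D_{\ba}$. We exploit it by the calculation familiar from Zariski's lemma on fibered surfaces \cite[Section III.8]{BHPV}. Our rational function is the classical Weber function \cite[Section II.5]{Silverman}, up to a factor depending on $j$. The principle that arguments about negative curves extend to other pairings appears in the work of Boucksom \cite{Boucksom} and of Bauer, Caib\u{a}r and Kennedy \cite{BCK}. Lemma~\ref{lem:negative} is an instance of it, and plays the role of the moving curve criterion of \cite[Lemma 4.1]{ChenCoskun} and \cite[Section 6]{Opie}. What is new here is the shorter route to the theorem.

Section~\ref{sec:prelim} collects the standard facts we use and introduces the pairing. Section~\ref{sec:geometry} gives an equation and a parameterization for $D_{\ba}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

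%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on $\BM_{1,n}$}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over $\bbC$ and assume $n\geq 3$. For the facts on moduli of curves in this section, see \cite{ACG, Knudsen}.

We regard $\BM_{1,n}$ as a coarse moduli space. It is an irreducible, normal, $\bbQ$-factorial projective variety of dimension $n$. Pullback identifies its $\bbQ$-divisors with those of the moduli stack, preserving effectivity and $\bbQ$-linear and numerical equivalence. Hence Theorem~\ref{thm:main} has the same meaning on both. Numerical equivalence is denoted by $\equiv$. The cone $\BEff(\BM_{1,n})\subset N^1(\BM_{1,n})_{\bbR}$ is the closure of the cone of effective classes. As on any projective variety, it contains no line: if $A$ and $-A$ are both pseudo-effective, then $A\equiv 0$. See \cite[Section 2]{CHMS}, and \cite{FulgerLehmann} for cycles of any dimension.

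Forgetting $p_2,\ldots,p_n$ defines a morphism
$$ j:\BM_{1,n}\to\BM_{1,1}=\bbP^1, $$
where the coordinate on $\bbP^1$ is the $j$-invariant. A stable curve with $j\neq\infty$ consists of a smooth genus one curve $E$, possibly with trees of rational curves attached. The stabilization map for this forgetful morphism contracts the trees to points of $E$, and it is defined in families. Let $\bar p_i\in E$ be the image of $p_i$.

For $S\subset\{1,\ldots,n\}$ with $|S|\geq 2$, let $\Delta_{0;S}$ be the prime boundary divisor whose general curve has a rational tail carrying exactly the points labeled by $S$. For a curve in $\Delta_{0;S}$ with $j\neq \infty$, the points $\bar p_i$ with $i\in S$ coincide. We abbreviate $\Delta=\Delta_{0;\{1,\ldots,n\}}$.

Fix an ample class $H$ and let $F=j^{*}\OO_{\bbP^1}(1)$. Define a symmetric bilinear form on $N^1(\BM_{1,n})_{\bbR}$ by
$$ \langle A,B\rangle=A\cdot B\cdot F\cdot H^{n-3}. $$

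\begin{lemma}
\label{lem:pairing}
Let $A$ and $B$ be distinct prime divisors. Then $\langle A,B\rangle>0$ if $j(A\cap B)=\bbP^1$, and $\langle A,B\rangle=0$ otherwise.
\end{lemma}

\begin{proof}
A multiple of $A$ is Cartier. Hence the components $W$ of $A\cap B$ have dimension $n-2$, and $A\cdot B$ is a combination of all of them with positive coefficients. If $j(W)$ is a point, then $W\cdot F=0$. Otherwise $j(W)=\bbP^1$, and $W\cdot F$ is represented by a non-zero effective cycle of dimension $n-3$, which has positive degree with respect to $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry of $D_{\ba}$}
\label{sec:geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a primitive signature $\ba$. Let $U\subset\BM_{1,n}$ be the open set where $j\neq 0,1728,\infty$.

\subsection{An equation for $D_{\ba}$}

We first exhibit a function with a pole along $D_{\ba}$.

\begin{proposition}
\label{prop:function}
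There is a non-constant morphism $w_{\ba}:U\to\bbP^1$ that takes the value $\infty$ exactly where $\sum a_i\bar p_i\sim 0$ on $E$. In particular, $w_{\ba}=\infty$ on $D_{\ba}\cap U$ and on $\Delta\cap U$.
\end{proposition}

\begin{proof}
Take $\bar p_1$ as the origin of $E$ and form the point $s=\sum a_i\bar p_i$ using the group law. Choose a Weierstrass equation $y^2=x^3+\alpha x+\beta$ for $(E,\bar p_1)$. Since $j\neq 0,1728$, we have $\alpha\beta\neq 0$. Set
$$ w_{\ba}=\frac{\alpha}{\beta}\,x(s)\in\bbP^1. $$
Another choice of equation replaces $(x,\alpha,\beta)$ by $(u^2x,u^4\alpha,u^6\beta)$ for a unit $u$, and so leaves $w_{\ba}$ unchanged. The group law exists in families, and so do Weierstrass equations locally on the base, with the same ambiguity \cite[Sections 2.1--2.2]{KatzMazur}. Thus the formula defines a morphism to $\bbP^1$ from the base of any family of curves in $U$, compatibly with base change. By the universal property of the coarse space, $w_{\ba}$ is a morphism on $U$.

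It is non-constant, as one sees by moving a point $p_i$ with $i\geq 2$ and $a_i\neq 0$. The only pole of $x$ is the origin, so $w_{\ba}=\infty$ if and only if $\sum a_i\bar p_i\sim 0$. This closed condition holds on $D_{\ba}\cap U$ by the definition of $D_{\ba}$. It holds on $\Delta\cap U$ because there all the $\bar p_i$ coincide and $\sum a_i=0$.
\end{proof}

\subsection{Irreducibility of $D_{\ba}$}

On the universal cover of $E$, the condition defining $D_{\ba}$ becomes a single homogeneous linear equation. Its solutions form a vector space, which is irreducible and can be scaled down to the origin. This gives the remaining facts we need.

\begin{proposition}
\label{prop:prime}
The locus $D_{\ba}$ is a prime divisor different from $\Delta$, and $j(D_{\ba}\cap\Delta)=\bbP^1$. If $\bb\neq\pm\ba$ is another primitive signature, then $D_{\bb}\neq D_{\ba}$.
\end{proposition}

\begin{proof}
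The divisors $\Delta_{0;\{i,k\}}$ are distinct from one another and, as $n\geq 3$, from $\Delta$. Each meets $\Delta$ over every value of $j$: attach a rational tree that carries all the markings and has $p_i,p_k$ alone on an end component. Since the last assertion is symmetric in $\ba$ and $\bb$, we may therefore assume that $\ba$ is not degenerate.

The hyperplane $V=\{z\in\bbC^n:\sum a_iz_i=0\}$ is then different from every hyperplane $z_i=z_k$. For $\tau$ in the upper half-plane $\mathfrak H$, let $\Lambda_\tau=\bbZ+\bbZ\tau$, and put
$$ \Omega=\{(\tau,z)\in\mathfrak H\times V \ :\ z_i-z_k\notin\Lambda_\tau \text{ for all } i\neq k\}. $$
This is the complement of a locally finite union of complex hypersurfaces in $\mathfrak H\times V$, so it is a connected complex manifold. Consider the holomorphic map
$$ \varphi:\Omega\to\MM_{1,n},\qquad (\tau,z)\mapsto(\bbC/\Lambda_\tau;z_1,\ldots,z_n). $$
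Its image is $D_{\ba}^{\circ}$. Indeed, by Abel's theorem, distinct points of $\bbC/\Lambda_\tau$ with lifts $z_i\in\bbC$ define a point of $D_{\ba}^{\circ}$ if and only if $\omega=\sum a_iz_i$ lies in $\Lambda_\tau$. In that case, choose integers $m_i$ with $\sum a_im_i=1$. The numbers $z_i-m_i\omega$ lift the same points and form a vector in $V$.

A connected complex manifold is not a union of two proper closed analytic subsets, so $D_{\ba}=\overline{\varphi(\Omega)}$ is irreducible. It has codimension one, because its dense subset $D_{\ba}^{\circ}\cap U$ is a non-empty open subset of a fiber of $w_{\ba}$. It meets $\MM_{1,n}$, so it is not $\Delta$.

Next, fix any $\tau$ and any $z\in V$ with distinct coordinates. Then $(\tau,tz)\in\Omega$ for all small $t\neq 0$. In the constant family with fiber $\bbC/\Lambda_\tau$, the sections $t\mapsto tz_i$ pass through the origin of the central fiber with distinct slopes. Blowing up that point separates them, and the new central fiber is $\bbC/\Lambda_\tau$ with a rational tail carrying all the markings. Hence $\lim_{t\to 0}\varphi(\tau,tz)$ lies in $D_{\ba}\cap\Delta$. As $\tau$ is arbitrary, the closed set $j(D_{\ba}\cap\Delta)$ is all of $\bbP^1$.

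Finally, if $\bb\neq\pm\ba$, then $\bb$ is not proportional to $\ba$, so we can choose $z$ as above with $\sum b_iz_i\neq 0$. Choose $\tau$ with $j(\bbC/\Lambda_\tau)\neq 0,1728$. For small $t\neq 0$ we have $t\sum b_iz_i\notin\Lambda_\tau$. By Proposition~\ref{prop:function}, the point $\varphi(\tau,tz)\in D_{\ba}$ does not lie in $D_{\bb}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremality of $D_{\ba}$}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

A prime divisor $D$ is \emph{extremal} if, whenever $D\equiv A_1+A_2$ with $A_1$ and $A_2$ pseudo-effective, both $A_i$ are numerically proportional to $D$. It is \emph{rigid} if $|mD|=\{mD\}$ for all $m\geq 1$. As for curves on a surface, both properties follow from a negative square.

\begin{lemma}
\label{lem:negative}
Let $D$ be a prime divisor with $\langle D,D\rangle<0$. Then $D$ is extremal, and any effective divisor numerically equivalent to $cD$, with $c\in\bbR$, is equal to $cD$. In particular, $D$ is rigid and no other prime divisor spans its ray.
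\end{lemma}

\begin{proof}
Consider the orthogonal projection
$$ T(A)=A-\frac{\langle A,D\rangle}{\langle D,D\rangle}\,D, $$
which acts linearly both on $\bbR$-divisors and on their numerical classes. We have $T(D)=0$. For any other prime divisor $B$, Lemma~\ref{lem:pairing} shows that $T(B)$ is $B$ plus a non-negative multiple of $D$. So $T$ takes effective $\bbR$-divisors to effective $\bbR$-divisors, and by continuity it maps $\BEff(\BM_{1,n})$ into itself.

If $D\equiv A_1+A_2$ with $A_i$ pseudo-effective, then $T(A_1)+T(A_2)\equiv 0$. The cone contains no line, so $T(A_i)\equiv 0$. That is, $A_i$ is proportional to $D$.

If $A\equiv cD$ is effective, then $T(A)=A-cD$ is effective and has degree zero with respect to $H$. Hence it is the zero divisor.
\end{proof}

We now have everything needed for the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=D_{\ba}$. Regard $w_{\ba}$ as a rational function on $\BM_{1,n}$, with divisor of zeros $Z$ and divisor of poles $P$. By Proposition~\ref{prop:prime}, $D$ and $\Delta$ are distinct prime divisors that meet $U$. By Proposition~\ref{prop:function}, both are components of $P$. So we can write
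$$ Z\sim P=mD+\Delta+R, $$
where $m\geq 1$, the divisor $R$ is effective, and $D$ is a component of neither $Z$ nor $R$.

The morphism $w_{\ba}$ equals $0$ on $Z\cap U$ and $\infty$ on $D\cap U$. Therefore $j(D\cap Z)\subset\{0,1728,\infty\}$, whereas $j(D\cap\Delta)=\bbP^1$. Lemma~\ref{lem:pairing} gives
$$ \langle D,Z\rangle=0,\qquad \langle D,\Delta\rangle>0,\qquad \langle D,R\rangle\geq 0, $$
and consequently
$$ m\langle D,D\rangle=-\langle D,\Delta\rangle-\langle D,R\rangle<0. $$

By Lemma~\ref{lem:negative}, $D_{\ba}$ is extremal and rigid, and it is the only prime divisor on its ray. If $D_{\bb}$ spans the same ray, then $D_{\bb}=D_{\ba}$, so $\bb=\pm\ba$ by Proposition~\ref{prop:prime}. The signatures $(1,k,-k-1,0,\ldots,0)$ with $k\geq 1$ thus give infinitely many extremal rays, and $\BEff(\BM_{1,n})$ is not finite polyhedral. The effective cone of a Mori dream space is generated by finitely many divisors \cite[Proposition 1.11 (2)]{HuKeel}, and so is closed and finite polyhedral. Hence $\BM_{1,n}$ is not a Mori dream space.
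\end{proof}

\begin{remark}
For $n=3$ the analogy with surfaces is literal. A general fiber of $j$ is the quotient by $\pm 1$ of the blow-up of $E\times E$ at the origin, and $\langle\ ,\ \rangle$ is the intersection product on this fiber. On the blow-up, $D_{\ba}$ cuts out the proper transform of the elliptic curve $a_2p_2+a_3p_3=0$. That curve has square $0$ in $E\times E$ and passes through the origin, so its proper transform has square $-1$. This agrees with the intersection number found from the divisor class in \cite[Section 4.1]{ChenCoskun}.
\end{remark}

\end{document}
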